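\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}

\newcommand\Qb{\overline{\mathbb Q}_\ell}
\newcommand\Zb{\overline{\mathbb Z}_\ell}
\newcommand\Fb{\overline{\mathbb F}_\ell}
\newcommand\GL{\operatorname{GL}}
\newcommand\val{\operatorname{val}}
\newcommand\fm{\mathfrak m}
\newcommand\ol{\overline}

\begin{document}

\title{Irreducible reductions of induced representations\\ of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a parabolically induced representation of a $p$-adic general linear group stays irreducible modulo a prime $\ell\neq p$. When all the factors but one have irreducible square modulo $\ell$, we reduce the question to characteristic zero and to the irreducibility of the remaining factor. For products of Speh representations, and so for all irreducible unitary representations, we give a complete and explicit answer for every $\ell\neq p$.
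\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has order $q$ and characteristic $p$, and let $\ell\neq p$ be a prime. An integral irreducible $\ell$-adic representation $\pi$ of $\GL_n(F)$ has a reduction $\ol\pi$ modulo $\ell$, which is of finite length. A basic problem is to decide when $\ol\pi$ is irreducible, and more generally when a parabolically induced representation $\ol\pi_1\times\dots\times\ol\pi_t$ is. In characteristic zero, the irreducibility of such products was settled for segments by Zelevinsky \cite{z}, for unitary representations by Bernstein \cite{b}, and for Speh and ladder representations in \cite{lnt,t2,lm2}. Much less is known modulo $\ell$. Vign\'eras \cite{v1,v2} and M\'inguez and S\'echerre \cite{ms1} classified the irreducible representations, showed that cuspidal and segment representations have irreducible reduction, and determined the irreducible products of segment representations; the banal case is studied further in \cite{ms3}. Droschl \cite{dr} has carried over to characteristic $\ell$ the theory, due to Lapid and M\'inguez \cite{lm3}, of representations with irreducible square. As far as we know, no criterion valid for all $\ell$ has been given even for a product of two Speh representations.

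Our starting point is an idea of Fayers \cite{f}. To show that a Specht module for a Hecke algebra of type $B$ at parameter $-1$ is reducible, he views it as a specialisation of infinitely many generic Specht modules, one for each lift of the second parameter, and tests all of these lifts. The counterpart for $\GL_n(F)$ is that twisting $\pi$ by an unramified character $\chi\equiv1\pmod\ell$ does not change $\ol\pi$. So $\ol\pi\times\ol\sigma$ can only be irreducible if $\pi\chi\times\sigma$ is irreducible for every such $\chi$; we then call $\pi$ and $\sigma$ \emph{compatible}.

We prove a converse. For an arbitrary integral irreducible $\pi$, the square $\ol\pi\times\ol\pi$ is irreducible if and only if $\pi$ is compatible with itself; in particular, this condition in characteristic zero forces $\ol\pi$ to be irreducible. For such a $\pi$ and any $\sigma$ with irreducible reduction, $\ol\pi\times\ol\sigma$ is irreducible if and only if $\pi$ and $\sigma$ are compatible, and there is a similar statement for any number of factors (Theorem \ref{main}). From this we obtain the classification of the products of Speh representations with irreducible reduction (Theorem \ref{speh}). This class contains all irreducible unitary and all irreducible generic representations. Outside it, we do not treat products in which two of the factors fail to be self-compatible.

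The main step is to show that, for compatible representations, a suitably normalised intertwining operator stays injective modulo $\ell$. We then apply an argument of Kang, Kashiwara, Kim and Oh \cite{kkko}, which was adapted to $p$-adic groups in \cite{lm3} and to characteristic $\ell$ in \cite{dr}.

Section \ref{back} collects the results we quote. The general criterion is proved in Section \ref{gensec}, and Speh representations are treated in Section \ref{spehsec}.

\section{Background and basic results}\label{back}

\subsection{Reduction modulo $\ell$}

We write $G_n=\GL_n(F)$, and $K_n$ for its standard maximal compact subgroup. Representations are smooth, with coefficients in $\Qb$, its ring of integers $\Zb$, or the residue field $\Fb$. We fix an isomorphism $\Qb\cong\mathbb C$, which lets us use results on complex representations and also fixes a square root of $q$. Normalised parabolic induction is written $\times$. It is exact, and it makes the sum of the Grothendieck groups of the $G_n$ into a commutative ring.

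A $\Qb$-representation $\pi$ of finite length is \emph{integral} if it has a \emph{lattice}: a stable $\Zb$-submodule which spans $\pi$, and whose fixed points under each compact open subgroup are finitely generated. We write $\ol\pi$ for the reduction of a chosen lattice. It has finite length, and its class $[\ol\pi]$ in the Grothendieck group is independent of the choice. Subquotients and products of integral representations are integral, and we give $\pi\times\sigma$ the induced lattice, whose reduction is $\ol\pi\times\ol\sigma$. For all this, see \cite[I.9, II.5]{v1}.

\subsection{Twists and compatibility}

For a unit $z$ in the coefficient ring, let $\pi_z$ be the twist of $\pi$ by the character $g\mapsto z^{\val\det g}$. We write $\nu=|\det|$, so that $\pi\nu=\pi_{1/q}$. For $z\in\Zb$, we write $z\equiv1$ if $z$ has image $1$ in $\Fb$.

Suppose $\pi$ and $\sigma$ are integral and irreducible. We say that they are \emph{compatible} if $\pi_z\times\sigma$ is irreducible for every $z\equiv1$. This is a symmetric relation. We call $\pi$ \emph{self-compatible} if it is compatible with itself. The next lemma is the analogue of the observation in \cite[\S4.2]{f}.

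\begin{lemma}\label{nec}
Suppose $\pi_1,\dots,\pi_t$ are integral and irreducible, and that $\ol\pi_1\times\dots\times\ol\pi_t$ is irreducible. Then each $\ol\pi_i$ is irreducible, and $\pi_i$ is compatible with $\pi_j$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
By exactness and commutativity, the product of any of the $\ol\pi_i$ with distinct indices is irreducible. If $z\equiv1$, then $(\pi_i)_z\times\pi_j$ has reduction $\ol\pi_i\times\ol\pi_j$, and a representation with irreducible reduction is irreducible.
\end{proof}

\subsection{Cuspidal representations and multisegments}\label{multi}

Let $\kappa$ be an irreducible cuspidal representation over $\Qb$ or $\Fb$. The \emph{line} of $\kappa$ is the set of isomorphism classes of the $\kappa\nu^x$ for $x\in\mathbb Z$. The \emph{segment} $[x,y]_\kappa$ is the sequence $(\kappa\nu^x,\dots,\kappa\nu^y)$, and a \emph{multisegment} is a formal sum of segments. Each multisegment $\fm$ determines an irreducible representation $Z(\fm)$, which is a subquotient of the product of the $Z(\Delta)$ for $\Delta$ in $\fm$ \cite{z,v2,ms1}. The convention is that $Z([x,y]_\kappa)$ is a character when $\kappa$ is a character of $G_1$. The \emph{cuspidal support} of an irreducible representation is the unique multiset of cuspidal representations into whose product, in some order, it embeds.

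Over $\Fb$ every line is finite. We write $o(\kappa)$ for the size of the line of $\kappa$, and put
\[
e(\kappa)=\begin{cases}o(\kappa)&\text{if }o(\kappa)>1,\\ \ell&\text{if }o(\kappa)=1.\end{cases}
\]
For a character of $G_1$, the number $o(\kappa)$ is the order of $q$ modulo $\ell$. A multisegment on the line of $\kappa$ is \emph{periodic} if it contains $\sum_{i=0}^{e(\kappa)-1}[x+i,y+i]_\kappa$ for some $x\leq y$.

The following results are due to Vign\'eras \cite{v1,v2} and M\'inguez and S\'echerre; see \cite[Proposition 5.9 and \S\S7--9]{ms1}.

\begin{thm}\label{vms}\leavevmode
\begin{enumerate}
\item\label{lines}
If $\tau$ and $\omega$ are irreducible and no line meets both of their cuspidal supports, then $\tau\times\omega$ is irreducible.
\item\label{seg}
If $\rho$ is an integral irreducible cuspidal representation, then $\ol\rho$ is irreducible and cuspidal, and $Z([x,y]_\rho)$ has reduction $Z([x,y]_{\ol\rho})$. If $\fm$ is a multisegment on the line of $\rho$, and $\ol\fm$ is obtained by replacing $\rho$ with $\ol\rho$, then $Z(\ol\fm)$ is a composition factor of $\ol{Z(\fm)}$.
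\item\label{per}
Suppose $\fm$ is a multisegment on the line of an $\Fb$-representation $\kappa$. If $\fm$ is not periodic, then the cuspidal support of $Z(\fm)$ is the multiset of entries of $\fm$. If $\fm$ is periodic, then the cuspidal support of $Z(\fm)$ is not contained in the line of $\kappa$.
\item\label{gen}
Irreducible cuspidal representations are generic. A product $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ has a generic composition factor only if every $\Delta_i$ has length $1$, and then the only such factor is $Z(\Delta_1+\dots+\Delta_s)$.
\item\label{jac}
Each non-zero Jacquet module of $Z(\Delta)$ is the tensor product of the $Z(\Delta')$, as $\Delta'$ runs over the pieces of a subdivision of $\Delta$ into segments.
\end{enumerate}
\end{thm}

A cuspidal representation is fixed by only finitely many unramified twists, as one sees from its central character. So (\ref{lines}) shows that for irreducible $\tau$ and $\omega$, over either field, $\tau_z\times\omega$ and $\omega\times\tau_z$ are irreducible for all but finitely many $z$.

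\subsection{Hecke algebras}

Let $H_n(v)$ be the Hecke algebra of the symmetric group, with generators $T_i$ satisfying $(T_i-v)(T_i+1)=0$. Let $\widehat H_n(v)$ be the affine Hecke algebra, which has additional generators $X_1,\dots,X_n$. We write $S^\lambda$ for the Specht module of $H_n(v)$, with $T_i$ acting as $v$ on $S^{(n)}$. We regard $S^\lambda$ as an $\widehat H_n(v)$-module through the surjection $\widehat H_n(v)\to H_n(v)$ which fixes each $T_i$ and sends $X_1$ to $1$.

The theory of types gives the following; see \cite[\S4]{ms2} and \cite[\S\S4, 7]{ms1}.

\begin{thm}\label{hecke}
Suppose $\kappa$ is an irreducible cuspidal $\Fb$-representation, and let $\mathcal R_\kappa$ be the ring spanned by the composition factors of products of members of the line of $\kappa$. There is an element $v\in\Fb^\times$ of order $o(\kappa)$, and a ring homomorphism $M$ from $\mathcal R_\kappa$ to the sum of the Grothendieck groups of the $\widehat H_n(v)$ with the induction product, such that:
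\begin{enumerate}
\item
for irreducible $\tau$, the class $M[\tau]$ is that of a simple module if the cuspidal support of $\tau$ lies in the line of $\kappa$, and is zero otherwise;
\item
$M[Z([x,y]_\kappa)]$ is the class of the one-dimensional module $T_i\mapsto v$, $X_j\mapsto v^{x+j-1}$.
\end{enumerate}
\end{thm}

Note that $e(\kappa)$ is the least $e$ for which $1+v+\dots+v^{e-1}=0$. We need one case of the Carter criterion.

\begin{propn}\label{carter}
Suppose $2\leq b<e(\kappa)$. Then $S^{(a^b)}$ is irreducible if and only if $a+b\leq e(\kappa)$.
\end{propn}

\begin{proof}
Put $e=e(\kappa)$. The partition $(a^b)$ is $e$-regular. By \cite[Theorem 5.42]{m}, its Specht module is irreducible if and only if, in each column, either no hook length is divisible by $e$, or all are divisible by $e$ and their quotients by $e$ have the same $\ell$-adic valuation. Each column contains two consecutive hook lengths, so the second alternative never occurs. The hook lengths take exactly the values $1,\dots,a+b-1$.
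\end{proof}

\subsection{Speh representations}

For an irreducible cuspidal $\Qb$-representation $\rho$ and integers $a,b\geq1$, the \emph{Speh representation} $S(\rho,a,b)$ is
\[
Z\big([0,a-1]_\rho+[-1,a-2]_\rho+\dots+[1-b,a-b]_\rho\big).
\]
We do not require $\rho$ to be unitary. Every irreducible unitary representation is a product of Speh representations \cite{t1}, and every irreducible generic representation is a product of Speh representations with $a=1$ \cite{z}. Such a product is integral if and only if the cuspidal representations involved are.

Write $x_+=\max\{x,0\}$, and define
\[
I(a,b;a',b')=\{r\in\mathbb Z\mid (b-b')_++(a'-a)_+<r<a'+b\}.
\]
This is a set of $\min\{a,a'\}+\min\{b,b'\}-1$ consecutive positive integers.

\begin{thm}\label{tadic}\leavevmode
\begin{enumerate}
\item\label{det}
\textup{(Tadi\'c; see \cite{lm1}.)} In the Grothendieck ring,
\[
[S(\rho,a,b)]=\det\Big(\big[Z([1-j,a-i]_\rho)\big]\Big)_{1\leq i,j\leq b},
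\]
where $[Z([x,y]_\rho)]$ means $1$ if $y=x-1$, and $0$ if $y<x-1$.
\item\label{crit}
\textup{(\cite{t2}; see also \cite{lnt,lm2}.)} The product $S(\rho,a,b)\times S(\rho',a',b')$ is reducible if and only if $\rho\cong\rho'\nu^r$ for an integer $r$ such that $r\in I(a,b;a',b')$ or $-r\in I(a',b';a,b)$.
\end{enumerate}
\end{thm}

\section{Products with self-compatible factors}\label{gensec}

\subsection{The main result}

\begin{thm}\label{main}
Suppose $\pi,\pi_1,\dots,\pi_t$ are integral irreducible $\Qb$-representations.
\begin{enumerate}
\item
$\ol\pi\times\ol\pi$ is irreducible if and only if $\pi$ is self-compatible. In particular, a self-compatible representation has irreducible reduction.
\item
Suppose $\pi_1,\dots,\pi_{t-1}$ are self-compatible. Then $\ol\pi_1\times\dots\times\ol\pi_t$ is irreducible if and only if $\ol\pi_t$ is irreducible and $\pi_i$ is compatible with $\pi_j$ for all $i\neq j$.
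\end{enumerate}
\end{thm}

Since $\pi_z\times\sigma$ is reducible for only finitely many $z$, compatibility is a finite check in characteristic zero. If $\pi$ is a ladder representation, the criterion of \cite{lm2} makes this check combinatorial for every $\sigma$.

\begin{eg}
For a partition $\lambda$, let $\pi_\lambda=Z(\sum_i[1-i,\lambda_i-i]_\rho)$, where $\rho$ is the trivial character of $G_1$. Let $o$ be the order of $q$ modulo $\ell$. By \cite[Corollary 39]{lnt}, $\pi_\lambda\nu^r\times\pi_\lambda$ is reducible exactly when $|r|$ is a hook length of $\lambda$. So $\pi_\lambda$ is self-compatible if and only if no hook length is divisible by $o$. Compatibility of $\pi_\lambda\nu^r$ with $\pi_\mu$ is, in the language of \cite{f}, the condition that $(\lambda,\mu)$ be $(\infty,s)$-irreducible for all $s\equiv r\pmod o$.
\end{eg}

\begin{rmk}
The hypothesis in (2) cannot be dropped. Suppose $\ell\mid q-1$, let $\pi_1$ be the trivial character of $G_1$, and let $\pi_2$ be a ramified character of order $\ell$. These are compatible. But $\ol\pi_1\times\ol\pi_2$ is also the reduction of $\pi_1\times\pi_1\nu$, so it is reducible.
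\end{rmk}

Before giving the proof, we note a consequence for representations whose cuspidal support does not wrap around its line.

\begin{cory}
Suppose $\rho$ is integral and cuspidal, and $\pi$ is an irreducible representation whose cuspidal support is contained in $\{\rho\nu^x\mid0\leq x\leq o(\ol\rho)-2\}$. If $\pi\times\pi$ is irreducible, then so are $\ol\pi$ and $\ol\pi\times\ol\pi$.
\end{cory}

\begin{proof}
Take $z\equiv1$. If $\rho_z\cong\rho$, then $\pi_z\cong\pi$. Otherwise $\rho_z$ either lies off the line of $\rho$, or is $\rho\nu^r$ with $r$ a non-zero multiple of $o(\ol\rho)$. Then no segment of $\pi_z$ is linked to a segment of $\pi$, so $\pi_z\times\pi$ is irreducible by \cite[Proposition 8.5]{z}. Hence $\pi$ is self-compatible.
\end{proof}

\subsection{Intertwining operators}

We write the standard intertwining integral as a power series, so that it makes sense over each of our coefficient rings. (Dat \cite{da} gives an algebraic theory of these operators for general groups.)

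Let $\pi$ and $\sigma$ be representations of $G_{n_1}$ and $G_{n_2}$, and put $n=n_1+n_2$. Restriction of functions to $K_n$ identifies all the representations $\pi_z\times\sigma_{z'}$ with a single $K_n$-module $V(\pi,\sigma)$. Let $P$ be the standard parabolic subgroup of type $(n_1,n_2)$. Let $U$ be the unipotent radical of the one of type $(n_2,n_1)$, with the Haar measure for which $U\cap K_n$ has volume $1$. Put $w=\left(\begin{smallmatrix}0&1_{n_1}\\1_{n_2}&0\end{smallmatrix}\right)$.

For $u\in U$, write $wu\in\left(\begin{smallmatrix}g_1&*\\0&g_2\end{smallmatrix}\right)K_n$, and set $h(u)=\val\det g_1$. Then $q^{h(u)}$ is the largest absolute value of a maximal minor of the last $n_2$ rows of $wu$. Up to sign, these minors include $1$ and every entry of the off-diagonal block of $u$. So $h\geq0$, and the fibres of $h$ are compact and open.

Define $J_j:V(\pi,\sigma)\to V(\sigma,\pi)$ by
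\[
(J_jf)(k)=\operatorname{sw}\int_{h(u)=j}f(wuk)\,du\qquad(k\in K_n).
\]
Here $f$ is regarded as an element of $\pi\times\sigma$, and $\operatorname{sw}$ interchanges the two tensor factors. The integral is a finite sum with coefficients in $\mathbb Z[1/p]$. We put
\[
J_{\pi,\sigma}(z)=\sum_{j\geq0}J_jz^j.
\]
For complex representations of finite length and small $|z|$, this series converges to the usual intertwining operator $\pi_z\times\sigma\to\sigma\times\pi_z$ \cite[\S IV.1]{w}. We use three properties.

\begin{enumerate}
\item[(J1)]
Each $J_j$ commutes with $K_n$, preserves induced lattices and commutes with reduction modulo $\ell$. It maps $V(\pi',\sigma')$ into $V(\sigma',\pi')$ for all subrepresentations $\pi'\subseteq\pi$ and $\sigma'\subseteq\sigma$.
\item[(J2)]
Given $x\in\pi\otimes\sigma$, let $f_x$ be the function supported on $Pw(U\cap K_n)$ which takes the value $x$ on $w(U\cap K_n)$. Then $(J_{\pi,\sigma}(z)f_x)(1)=\operatorname{sw}(x)$.
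\item[(J3)]
$J_{\pi,\sigma_1\times\sigma_2}(z)=(1\times J_{\pi,\sigma_2}(z))\circ(J_{\pi,\sigma_1}(z)\times1)$.
\end{enumerate}

The first two follow from the definition. For $\Qb$-representations of finite length, (J3) is the usual factorisation of the intertwining integral, valid for small $|z|$ and hence for power series. By (J1) it passes to the reductions of lattices, and we need it in no other case.

For the rest of this subsection, $\pi$ and $\sigma$ are integral irreducible $\Qb$-representations with fixed lattices. By the rationality theorem \cite[Th\'eor\`eme IV.1.1]{w}, there is a non-zero polynomial $\beta$ such that $\beta(z)J_{\pi,\sigma}(z)f$ is a polynomial for every $f$. Let $\beta_{\pi,\sigma}$ be such a polynomial of least degree. It is not divisible by $z$, so we may assume that $\beta_{\pi,\sigma}(0)=1$. Put
\[
R_{\pi,\sigma}(z)=\beta_{\pi,\sigma}(z)J_{\pi,\sigma}(z).
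\]

\begin{lemma}\label{integral}
The polynomial $\beta_{\pi,\sigma}$ has coefficients in $\Zb$, and the coefficients of $R_{\pi,\sigma}(z)$ preserve the induced lattices. For every $z_0\in\Qb^\times$, the map $R_{\pi,\sigma}(z_0)$ is a non-zero homomorphism $\pi_{z_0}\times\sigma\to\sigma\times\pi_{z_0}$.
\end{lemma}

\begin{proof}
By minimality, each root $z_i$ of $\beta_{\pi,\sigma}$ is a pole of some rational function $\lambda(J_{\pi,\sigma}(z)f)$, where $f$ lies in the lattice and $\lambda$ is a linear form. By (J1), the vectors $J_jf$ all lie in one finitely generated $\Zb$-module. So the power series $\lambda(J_{\pi,\sigma}(z)f)$ has $\ell$-adically bounded coefficients, and has no pole with $|z|_\ell<1$. Hence $\beta_{\pi,\sigma}=\prod_i(1-z/z_i)$ lies in $\Zb[z]$, and the statement about lattices follows from (J1).

The intertwining property is a Laurent polynomial identity in $z$, so it holds at every $z_0$. If $\beta_{\pi,\sigma}(z_0)\neq0$, then $R_{\pi,\sigma}(z_0)\neq0$ by (J2). If $\beta_{\pi,\sigma}(z_0)=0$, then $R_{\pi,\sigma}(z_0)\neq0$ by minimality.
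\end{proof}

We write $\ol R_{\pi,\sigma}(z)$ for the reduction of $R_{\pi,\sigma}(z)$. After twisting, $R_{\sigma,\pi}(z^{-1})$ is a homomorphism $\sigma\times\pi_z\to\pi_z\times\sigma$. Since $\pi_z\times\sigma$ is irreducible for almost all $z$, Schur's lemma and Lemma \ref{integral} give
\[
R_{\sigma,\pi}(z^{-1})R_{\pi,\sigma}(z)=d(z)\cdot\mathrm{id},\qquad d\in\Zb[z,z^{-1}].
\]

\begin{lemma}\label{primitive}
The reduction $\ol d$ of $d$ is non-zero.
\end{lemma}

\begin{proof}
Choose irreducible subrepresentations $\tau\subseteq\ol\pi$ and $\omega\subseteq\ol\sigma$. Both denominators have constant term $1$, so we can choose $z_0\in\Fb^\times$ such that
\[
\ol\beta_{\pi,\sigma}(z_0)\,\ol\beta_{\sigma,\pi}(z_0^{-1})\neq0
\]
and $\omega\times\tau_{z_0}$ is irreducible. By (J1) and (J2), $\ol R_{\pi,\sigma}(z_0)$ restricts to a non-zero homomorphism $\tau_{z_0}\times\omega\to\omega\times\tau_{z_0}$, which must be surjective. In the same way, $\ol R_{\sigma,\pi}(z_0^{-1})$ is non-zero on $\omega\times\tau_{z_0}$. So the composite is non-zero, and $\ol d(z_0)\neq0$.
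\end{proof}

The next result is where all the lifts are used.

\begin{propn}\label{unit}
If $\pi$ and $\sigma$ are compatible, then $\ol R_{\pi,\sigma}(1)$ is injective. If $\pi$ is self-compatible, then $\ol R_{\pi,\pi}(1)$ is a non-zero scalar.
\end{propn}

\begin{proof}
Suppose $z_0\equiv1$. Then $\pi_{z_0}\times\sigma$ and $\sigma\times\pi_{z_0}$ are irreducible, so the non-zero maps $R_{\pi,\sigma}(z_0)$ and $R_{\sigma,\pi}(z_0^{-1})$ are isomorphisms. Hence $d(z_0)\neq0$.

Now factorise $d$ as $cz^s\prod_i(x_iz-y_i)$, where $x_i,y_i\in\Zb$ and at least one of $x_i,y_i$ is a unit for each $i$. By Gauss's lemma and Lemma \ref{primitive}, $c$ is a unit. If $\ol d(1)=0$, then $x_i$ and $y_i$ are congruent units for some $i$, and $y_i/x_i\equiv1$ is a root of $d$. We have just excluded this. So $d(1)$ is a unit, and $\ol R_{\pi,\sigma}(1)$ has a left inverse.

If $\pi$ is self-compatible, then $\pi\times\pi$ is irreducible. So $R_{\pi,\pi}(1)$ is a scalar, and its square is the unit $d(1)$.
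\end{proof}

\subsection{Exchange maps}

Suppose $\tau$ and $\omega$ are reductions of lattices, not necessarily irreducible. We call a homomorphism $\phi:\tau\times\omega\to\omega\times\tau$ an \emph{exchange map} if there is $\gamma\in\Fb[z]$ such that, for every $f$, the series $\gamma(z)J_{\tau,\omega}(z)f$ is a polynomial whose value at $z=1$ is $\phi(f)$. The maps $\ol R_{\pi,\sigma}(1)$ and their scalar multiples are exchange maps.

\begin{lemma}\label{exch}\leavevmode
\begin{enumerate}
\item
An exchange map $\tau\times\omega\to\omega\times\tau$ sends $\tau\times N$ into $N\times\tau$ for every subrepresentation $N\subseteq\omega$.
\item
If $\phi_i:\tau\times\omega_i\to\omega_i\times\tau$ is an exchange map for $i=1,2$, then
\[
(1\times\phi_2)\circ(\phi_1\times1):\tau\times(\omega_1\times\omega_2)\longrightarrow(\omega_1\times\omega_2)\times\tau
\]
is an exchange map.
\end{enumerate}
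\end{lemma}

\begin{proof}
If $f\in V(\tau,N)$, then by (J1) every coefficient of $\gamma(z)J_{\tau,\omega}(z)f$ lies in $V(N,\tau)$; this proves (1). For (2), multiply (J3) by the product of the two polynomials $\gamma$, and put $z=1$.
\end{proof}

The following lemma is a case of \cite[Lemma 3.1]{kkko}, in the form given in \cite[\S2]{lm3}. We include a proof, to show that the characteristic plays no part.

\begin{lemma}\label{three}
Suppose $\tau_1,\tau_2,\tau_3$ are $\Fb$-representations with $\tau_2$ irreducible. Suppose $X\subseteq\tau_1\times\tau_2$ and $Y\subseteq\tau_2\times\tau_3$ are subrepresentations such that $Y\neq0$ and $\tau_1\times Y\subseteq X\times\tau_3$. Then $X=\tau_1\times\tau_2$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be a representation of $G_{n_i}$. Choose a linear form $\lambda$ on $\tau_3$ such that the subspace $\{(1\otimes\lambda)y(1)\mid y\in Y\}$ of $\tau_2$ is non-zero. This subspace is stable under $G_{n_2}$, so it is the whole of $\tau_2$.

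Let $Q$ be the standard parabolic subgroup of type $(n_1,n_2+n_3)$, and let $U^-$ be the unipotent radical of its opposite. Embed $G'=G_{n_1+n_2}$ in the top left corner of $G_{n_1+n_2+n_3}$, and use a prime to denote intersection with $G'$. Given $x\in\tau_1$, $y\in Y$ and a compact open subgroup $C\subseteq U^-$, the representation $\tau_1\times Y$ contains the function supported on $QC$ which takes the value $x\otimes y$ on $C$.

By hypothesis this function, viewed as having values in $\tau_1\otimes\tau_2\otimes\tau_3$, lies in $X\times\tau_3$. So we obtain an element of $X$ by restricting it to $G'$, applying $\lambda$, and removing the modulus character. Since $QC\cap G'=Q'C'$, this element is the function supported on $Q'C'$ with value $x\otimes(1\otimes\lambda)y(1)$ on $C'$.

Now $C'$ can be made arbitrarily small, and these values span $\tau_1\otimes\tau_2$. Taking translates by $(U^-)'$, we see that $X$ contains every element of $\tau_1\times\tau_2$ supported in the open cell $Q'(U^-)'$. Finitely many translates of this cell cover the compact space $Q'\backslash G'$, so these elements generate $\tau_1\times\tau_2$.
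\end{proof}

Now we apply the argument of \cite[\S3]{kkko}. It is essential here that $\tau$ is not assumed to be irreducible.

\begin{propn}\label{key}
Suppose $\tau\neq0$ and the identity map on $\tau\times\tau$ is an exchange map. Then:
\begin{enumerate}
\item
$\tau$ is irreducible;
\item
if $\omega$ is irreducible and there is an injective exchange map $\phi:\tau\times\omega\to\omega\times\tau$, then $\tau\times\omega$ is irreducible.
\end{enumerate}
\end{propn}

\begin{proof}
Let $N$ be a non-zero subrepresentation of $\tau$. Lemma \ref{exch}(1) gives $\tau\times N\subseteq N\times\tau$. Evaluating functions at $1$, we get $\tau\otimes N\subseteq N\otimes\tau$, and hence $N=\tau$.

Now let $N$ be a non-zero subrepresentation of $\tau\times\omega$. By Lemma \ref{exch}(2), with $\phi_1$ the identity and $\phi_2=\phi$, the map
\[
1\times\phi:\tau\times(\tau\times\omega)\longrightarrow(\tau\times\omega)\times\tau
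\]
is an exchange map. So by Lemma \ref{exch}(1) we have $\tau\times\phi(N)\subseteq N\times\tau$ inside $\tau\times\omega\times\tau$. Since $\phi(N)\neq0$, Lemma \ref{three} gives $N=\tau\times\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In both parts, the conditions are necessary by Lemma \ref{nec}.

Suppose $\pi$ is self-compatible. By Proposition \ref{unit}, the identity on $\ol\pi\times\ol\pi$ is an exchange map. So $\ol\pi$ is irreducible by Proposition \ref{key}(1), and then $\ol\pi\times\ol\pi$ is irreducible by Proposition \ref{key}(2).

For part (2) we use induction on $t$, the case $t=1$ being trivial. By induction, $\omega=\ol\pi_2\times\dots\times\ol\pi_t$ is irreducible. Proposition \ref{unit} gives an injective exchange map $\ol\pi_1\times\ol\pi_j\to\ol\pi_j\times\ol\pi_1$ for each $j>1$. Composing these as in Lemma \ref{exch}(2), we obtain an injective exchange map $\ol\pi_1\times\omega\to\omega\times\ol\pi_1$. Since $\pi_1$ is self-compatible, Proposition \ref{key}(2) shows that $\ol\pi_1\times\omega$ is irreducible.\qed

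\section{Products of Speh representations}\label{spehsec}

\subsection{The main result}

In this section no factor is assumed to be self-compatible, and $\ell$ is still any prime other than $p$.

\begin{thm}\label{speh}
Suppose $\rho_1,\dots,\rho_t$ are integral irreducible cuspidal representations. The reduction of
\[
S(\rho_1,a_1,b_1)\times\dots\times S(\rho_t,a_t,b_t)
\]
is irreducible if and only if both of the following hold.
\begin{enumerate}
\item
For each $i$, either $b_i=1$ or $a_i+b_i\leq e(\ol\rho_i)$.
\item
Whenever $i\neq j$, there is no integer $r$ such that $\ol\rho_i\cong\ol\rho_j\nu^r$ and
\[
(b_i-b_j)_++(a_j-a_i)_+<r<a_j+b_i.
\]
\end{enumerate}
\end{thm}

\begin{eg}
Suppose $q$ has order $5$ modulo $\ell$, and let $\rho$ be the trivial character of $G_1$. Consider $S(\rho\nu^r,a,1)\times S(\rho,2,2)$ with $a\geq2$; the first factor is a character of $G_a$. Condition (1) holds, and
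\[
I(a,1;2,2)=\{1,2\},\qquad I(2,2;a,1)=\{a,a+1\}.
\]
So the reduction is irreducible if and only if $r$ is not congruent to any of $1$, $2$, $-a$, $-a-1$ modulo $5$. For $a=10$ this means that $r\equiv3\pmod5$, although in characteristic zero only four values of $r$ give a reducible product.
\end{eg}

\subsection{A single Speh representation}

Fix an integral irreducible cuspidal representation $\rho$. Write $S=S(\rho,a,b)$ and $e=e(\ol\rho)$, and let $M$ be the homomorphism of Theorem \ref{hecke} for $\kappa=\ol\rho$.

\begin{lemma}\label{class}
The class $[\ol S]$ depends only on $\ol\rho$, $a$ and $b$, and $M[\ol S]=[S^{(a^b)}]$.
\end{lemma}

\begin{proof}
By Theorem \ref{tadic}(\ref{det}) and Theorem \ref{vms}(\ref{seg}),
\[
[\ol S]=\det\Big(\big[Z([1-j,a-i]_{\ol\rho})\big]\Big)_{1\leq i,j\leq b}.
\]
This proves the first statement, and shows that $M[\ol S]$ is the corresponding determinant of one-dimensional modules.

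In characteristic zero, with parameter $q$, the module $S^{(a^b)}$ is the simple module attached to the multisegment $\sum_i[1-i,a-i]$ \cite[\S2.4]{lnt}. So its class is given by this same determinant, by Theorem \ref{tadic}(\ref{det}) for the trivial character of $G_1$. Classes of affine Hecke modules are determined by the multiplicities of the eigenvalues of $(X_1,\dots,X_n)$. On both sides of the identity these eigenvalues are tuples of powers of the parameter, whose exponents are independent of the parameter and the field. Hence the identity holds over $\Fb$ with parameter $v$ as well.
\end{proof}

\begin{lemma}\label{support}
If $b<e$, then every composition factor of $\ol S$ has cuspidal support in the line of $\ol\rho$.
\end{lemma}

\begin{proof}
Each composition factor of $\ol S$ is a subquotient of a product of $b$ representations $Z(\Delta)$, with the segments $\Delta$ on the line of $\ol\rho$. Let $\kappa$ belong to the cuspidal support of such a factor. By the geometric lemma and Theorem \ref{vms}(\ref{jac}), $\kappa$ is a subquotient of $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ for some segments $\Delta_i$ on this line, where $s\leq b$.

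Theorem \ref{vms}(\ref{gen}) shows that each $\Delta_i$ has length $1$, and that $\kappa=Z(\Delta_1+\dots+\Delta_s)$. As $s<e$, this multisegment is not periodic. So by Theorem \ref{vms}(\ref{per}) the cuspidal support of $\kappa$, which is $\kappa$ itself, lies in the line of $\ol\rho$.
\end{proof}

\begin{propn}\label{single}
$\ol S$ is irreducible if and only if $b=1$ or $a+b\leq e$. In this case its cuspidal support lies in the line of $\ol\rho$.
\end{propn}

\begin{proof}
If $b=1$, then $\ol S$ is irreducible by Theorem \ref{vms}(\ref{seg}).

If $2\leq b<e$, then Lemma \ref{support} shows that $M$ sends every composition factor of $\ol S$ to a simple module. So by Lemma \ref{class}, $\ol S$ has the same length as $S^{(a^b)}$, and we apply Proposition \ref{carter}.

If $b\geq e$, then the multisegment $\fm$ defining $S$ has periodic reduction. By Theorem \ref{vms}(\ref{seg},\ref{per}), $Z(\ol\fm)$ is a composition factor of $\ol S$ which is killed by $M$. But $M[\ol S]\neq0$, so $\ol S$ is reducible.

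The last statement also follows from the fact that $M[\ol S]\neq0$.
\end{proof}

\begin{lemma}\label{selfc}
If $a+b\leq o(\ol\rho)$, then $S$ is self-compatible.
\end{lemma}

\begin{proof}
Suppose $z\equiv1$ and $S_z\times S$ is reducible. We have $S_z=S(\rho_z,a,b)$, so by Theorem \ref{tadic}(\ref{crit}) $\rho_z\cong\rho\nu^r$ with $0<|r|<a+b$. Reducing gives $\ol\rho\cong\ol\rho\nu^r$. So $o(\ol\rho)$ divides $r$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{speh}}

Put $\pi_i=S(\rho_i,a_i,b_i)$, and suppose first that $\ol\pi_1\times\dots\times\ol\pi_t$ is irreducible. Then (1) holds by Lemma \ref{nec} and Proposition \ref{single}. Suppose (2) fails for $i$, $j$ and $r$. By Lemma \ref{class}, the reduction of
\[
S(\rho_j\nu^r,a_i,b_i)\times S(\rho_j,a_j,b_j)
\]
has the same class as $\ol\pi_i\times\ol\pi_j$. But this lift is reducible by Theorem \ref{tadic}(\ref{crit}), a contradiction.

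Conversely, suppose (1) and (2) hold. By Proposition \ref{single}, each $\ol\pi_i$ is irreducible, with cuspidal support in the line of $\ol\rho_i$. By Theorem \ref{vms}(\ref{lines}), we may therefore assume that the $\ol\rho_i$ all lie on one line, of size $o$ say.

For $i\neq j$, the integers $r$ with $\ol\rho_i\cong\ol\rho_j\nu^r$ form a residue class modulo $o$. By (2), this class misses the interval $I(a_i,b_i;a_j,b_j)$. Hence
\begin{equation}\label{short}
\min\{a_i,a_j\}+\min\{b_i,b_j\}-1<o.
\end{equation}
If $o=1$, this forces $t=1$, and there is nothing more to prove.

So suppose $o>1$. If $\pi_i$ is not self-compatible, then Lemma \ref{selfc} and (1) give $b_i=1$ and $a_i\geq o$. By \eqref{short}, this happens for at most one index. After reordering, we may assume that $\pi_1,\dots,\pi_{t-1}$ are self-compatible.

Finally, suppose $i\neq j$, $z\equiv1$ and $(\pi_i)_z\times\pi_j$ is reducible. By Theorem \ref{tadic}(\ref{crit}) we have $(\rho_i)_z\cong\rho_j\nu^r$, where $r\in I(a_i,b_i;a_j,b_j)$ or $-r\in I(a_j,b_j;a_i,b_i)$. Then $\ol\rho_i\cong\ol\rho_j\nu^r$, which contradicts (2) for $(i,j)$ or for $(j,i)$. So the $\pi_i$ are pairwise compatible, and Theorem \ref{main}(2) shows that $\ol\pi_1\times\dots\times\ol\pi_t$ is irreducible.\qed

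\begin{thebibliography}{KKKO}

\bibitem[B]{b} J. Bernstein, `$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case)', in \emph{Lie group representations II}, Lecture Notes in Math. \textbf{1041}, Springer, 1984.

\bibitem[Da]{da} J.-F. Dat, `$\nu$-tempered representations of $p$-adic groups, I: $l$-adic case', \emph{Duke Math. J.} \textbf{126} (2005).

\bibitem[Dr]{dr} J. Droschl, `On modular representations of inner forms of $\GL_n$ over a local non-archimedean field', preprint, 2024.

\bibitem[F]{f} M. Fayers, `Irreducible Specht modules for Iwahori--Hecke algebras of type $B$', arXiv:1005.5660.

\bibitem[KKKO]{kkko} S.-J. Kang, M. Kashiwara, M. Kim \& S.-j. Oh, `Simplicity of heads and socles of tensor products', \emph{Compos. Math.} \textbf{151} (2015).

\bibitem[LM1]{lm1} E. Lapid \& A. M\'inguez, `On a determinantal formula of Tadi\'c', \emph{Amer. J. Math.} \textbf{136} (2014).

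\bibitem[LM2]{lm2} E. Lapid \& A. M\'inguez, `On parabolic induction on inner forms of the general linear group over a non-archimedean local field', \emph{Selecta Math.} \textbf{22} (2016).

\bibitem[LM3]{lm3} E. Lapid \& A. M\'inguez, `Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field', \emph{Adv. Math.} \textbf{339} (2018).

\bibitem[LNT]{lnt} B. Leclerc, M. Nazarov \& J.-Y. Thibon, `Induced representations of affine Hecke algebras and canonical bases of quantum groups', arXiv:math/0011074.

\bibitem[M]{m} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series \textbf{15}, American Mathematical Society, 1999.

\bibitem[MS1]{ms1} A. M\'inguez \& V. S\'echerre, `Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$', \emph{Duke Math. J.} \textbf{163} (2014).

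\bibitem[MS2]{ms2} A. M\'inguez \& V. S\'echerre, `Types modulo $\ell$ pour les formes int\'erieures de $\GL_n$ sur un corps local non archim\'edien', \emph{Proc. London Math. Soc.} \textbf{109} (2014).

\bibitem[MS3]{ms3} A. M\'inguez \& V. S\'echerre, `Repr\'esentations banales de $\GL_m(D)$', \emph{Compos. Math.} \textbf{149} (2013).

\bibitem[T1]{t1} M. Tadi\'c, `Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)', \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{19} (1986).

\bibitem[T2]{t2} M. Tadi\'c, `Irreducibility criterion for representations induced by essentially unitary ones (case of non-archimedean $\GL(n,\mathcal A)$)', arXiv:1212.5302.

\bibitem[V1]{v1} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progress in Mathematics \textbf{137}, Birkh\"auser, 1996.

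\bibitem[V2]{v2} M.-F. Vign\'eras, `Induced $R$-representations of $p$-adic reductive groups', \emph{Selecta Math.} \textbf{4} (1998).

\bibitem[W]{w} J.-L. Waldspurger, `La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)', \emph{J. Inst. Math. Jussieu} \textbf{2} (2003).

\bibitem[Z]{z} A. Zelevinsky, `Induced representations of reductive $p$-adic groups. II', \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980).

\end{thebibliography}

\end{document}
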